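\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\begin{document}

\title{ON THE CLASSIFICATION OF JASTROW WAVE FUNCTIONS WITHOUT THREE-BODY FORCES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sutherland's condition, under which a Jastrow wave function requires only pair forces, is solved for real pair functions in every dimension. Isotropy is not assumed, and singularities are allowed on any closed nowhere dense set. Up to a linear term, the logarithmic gradient of the pair function is an orthogonal sum of Weierstrass zeta functions and step functions. Hence the forces are harmonic whenever two particles can be exchanged without meeting a singularity. In the plane we also find all complex solutions whose regular set is connected. They form three families, one of them built on the zeta function of a dual number. Laughlin's pair function and its mirror image are the only ones of definite angular momentum.
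\end{abstract}

1- Products of pair functions are a standard description of quantum fluids$^{1)}$ and of the fractional quantum Hall effect$^{2)}$. Such a product is always an eigenfunction of some Hamiltonian, but that Hamiltonian usually contains three-body forces. On the line, the cases in which these reduce to pair forces are known, and they include the Calogero--Sutherland models.

Much less is known in higher dimensions. The three-body term was computed by Calogero and Marchioro$^{3)}$ and, for isotropic pair functions in any dimension, by Beau and del Campo$^{4)}$. Azhari and Truong$^{5,6)}$ wrote down the planar condition for its reduction. They found Gaussian and holomorphic solutions, and products of two one-dimensional solutions. They showed that a solution depending only on distance is Gaussian$^{6)}$. They left the anisotropic case open, and suggested that theta functions of two variables should give a more general solution$^{5)}$. Other higher-dimensional models$^{7)}$ use correlations which are not functions of the relative position. We know of no earlier classification beyond the isotropic case.

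Here we give the general real solution in all dimensions (section 3), and the general complex solution with connected regular set in the plane (section 4).\\

2- We first fix the condition and recall its one-dimensional solutions. Let
\begin{equation}
\Psi=\prod_{i<j}\psi(r_i-r_j),\qquad r_1,\dots,r_N\in\R^d,\quad N\ge3 .
\end{equation}
Throughout, $\psi$ is smooth and nonzero on a dense open set $\Omega=-\Omega$, and $F=\nabla\psi/\psi$ is single-valued and odd, as it is for bosons, fermions or anyons. Nothing is assumed outside $\Omega$. The Schr\"odinger equation is imposed only where all $r_i-r_j$ lie in $\Omega$. A \emph{triple} means $x,y,z\in\Omega$ with $x+y+z=0$, and we put
\[
S=F(x)+F(y)+F(z).
\]
The dot product is bilinear, also for complex vectors. Differentiation gives
\begin{equation}\label{kin}
\frac1\Psi\sum_i\nabla_i^2\Psi=\sum_{i<j}(2\,{\rm div}F+N\,F\cdot F)(r_i-r_j)-\sum_{i<j<k}Q_{ijk},
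\end{equation}
where $Q_{ijk}$ is $S\cdot S$ at the triple $(r_i-r_j,\,r_j-r_k,\,r_k-r_i)$. Sutherland's condition is that, for all triples,
\begin{equation}\label{suth}
S\cdot S=G(x)+G(y)+G(z).
\end{equation}
When it holds, $\Psi$ is annihilated by $-\sum_i\nabla_i^2+\sum_{i<j}V(r_i-r_j)$, with
\begin{equation}\label{pot}
V=2\,{\rm div}F+N\,F\cdot F-(N-2)\,G .
\end{equation}

The condition is also necessary, with $G$ smooth and even. Suppose that, for one $N\ge3$, $\Psi$ solves a Schr\"odinger equation with arbitrary one- and two-body potentials. We may allow one-body factors in $\Psi$ and an external magnetic field, since these add only one- and two-body terms to (\ref{kin}). Freezing $r_4,\dots,r_N$ and symmetrizing, we get $Q_{123}=a_{12}+a_{23}+a_{13}$ on a dense open set, with $a_{ij}=a(r_i,r_j)$ symmetric. For five generic points it follows that
\[
a_{12}=\tfrac13(Q_{123}+Q_{124}+Q_{125}+Q_{345})-\tfrac16\sum_{i=1,2}(Q_{i34}+Q_{i35}+Q_{i45}).
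\]
The right side is smooth and translation invariant wherever the ten differences lie in $\Omega$. By continuity it does not depend on the last three points. It thus defines a smooth even function $G(r_1-r_2)$ on $\Omega$ which satisfies (\ref{suth}).

For $d=1$, Sutherland$^{8)}$ and Calogero$^{9)}$ obtained $F=\lambda\zeta(t)+\beta t$. The equation and its extensions were studied further in refs.\ 10--12. The solution rests on the Frobenius--Stickelberger identity$^{13)}$
\begin{equation}\label{FS}
\big(\zeta(t_1)+\zeta(t_2)+\zeta(t_3)\big)^2=\wp(t_1)+\wp(t_2)+\wp(t_3),\qquad t_1+t_2+t_3=0.
\end{equation}
Here $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$, and Weierstrass' function $\sigma(t;g_2,g_3)$ is entire in its three arguments. All invariants $g_2,g_3$ are allowed, so the rational, trigonometric and hyperbolic cases are included. There are also two step solutions. One is $\sgn t$, which belongs to the contact interaction$^{14)}$ and has $S=\pm1$. The other is its periodic analogue
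\[
\st(t)=\lfloor t\rfloor+\tfrac12 ,
\]
which has $S=\pm\frac12$.\\

3- Now let $d$ be arbitrary and $F$ real. Adding a linear field to $F$ does not change $S$, and solutions with values in orthogonal subspaces can be added. These two operations produce everything.

\medskip\noindent
{\bf Theorem 1.} {\it A real $F$ satisfies (\ref{suth}) if and only if, on $\Omega$,
\begin{equation}\label{main}
F(x)=Cx+\sum_{j=1}^{m}\varphi_j(x)\,e_j,\qquad 0\le m\le d,
\end{equation}
where $C$ is symmetric, the $e_j$ are orthonormal, and each $\varphi_j$ is one of
\[
\lambda_j\,\zeta(e_j\cdot x;\,g_{2j},g_{3j}),\qquad \lambda_j\sgn\ell_j(x),\qquad \lambda_j\st(\ell_j(x)),
\]
with real constants, $\lambda_j\neq0$, and nonzero linear forms $\ell_j$.}

\medskip
Sufficiency follows from section 2. We prove necessity in steps a) to e), and draw the consequences in f).\\

a) \emph{The Hessians span a Jordan algebra.} Put $A=DF$, the Hessian of $\log\psi$, and $K=\frac12\nabla G$. Let $T(x)v=\partial_vA(x)$; the tensor $T(x)$ is totally symmetric. Differentiating (\ref{suth}) in $x$ at fixed $y$, and then in $y$ at fixed $x$, we obtain
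\begin{gather}
\big(A(x)-A(z)\big)S=K(x)-K(z),\label{d1}\\
\big(A(x)-A(z)\big)\big(A(y)-A(z)\big)=DK(z)-T(z)S.\label{d2}
\end{gather}
Add the two copies of (\ref{d2}) in which $x$ and $y$, respectively, play the role of $z$. The matrix $A(z)$ cancels:
\begin{equation}\label{key}
\big(A(x)-A(y)\big)^2=DK(x)+DK(y)-T(x)S-T(y)S.
\end{equation}

Let $\J$ be the span of all the matrices $T(x)v$, and $\J_1\supseteq\J$ the span of all differences $A(x)-A(y)$. By (\ref{key}) and continuity,
\[
\big(A(x)-A(y)\big)^2-DK(x)-DK(y)\in\J\qquad\text{for all }x,y\in\Omega .
\]
Setting $y=x$ gives $DK(x)\in\J$, and hence $(A(x)-A(y))^2\in\J$. Subtract a linear field from $F$ so that $A$ vanishes at one point. Then $A(x)^2\in\J$, and so $A(x)A(y)+A(y)A(x)\in\J$. Thus
\begin{equation}\label{jor}
MM'+M'M\in\J\qquad\text{for all }M,M'\in\J_1.
\end{equation}
In particular $M^k\in\J$ for $k\ge2$. A real symmetric matrix is a linear combination of its powers of order at least two, so $\J_1=\J$. Therefore $\J$ is closed under anticommutators and contains every $A(x)$ and $DK(x)$.\\

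b) \emph{The algebra splits into full blocks.} Write $\Sym(W)$ for the symmetric matrices supported on a subspace $W$. We claim that
\begin{equation}\label{split}
\J=\Sym(W_1)\oplus\dots\oplus\Sym(W_n)
\end{equation}
with mutually orthogonal $W_k$.

If $\J\neq0$, choose $T=T(x)\ne0$. Following a device of Ejiri$^{15)}$, let $a$ maximize $T(a,a,a)$ on the unit sphere, with maximum $\mu>0$. The first variation shows that $a$ is an eigenvector of the matrix $Ta$, with eigenvalue $\mu$. The second gives $T(a,b,b)\le\mu/2$ for unit $b\perp a$. So $\mu$ is a simple eigenvalue. Its projector $aa^{\top}$ is a polynomial in $Ta$ without constant term, and lies in $\J$.

Let $W=\J a$. For $b=Ma\in W$, the anticommutator of $M$ and $aa^\top$ is $P=ab^\top+ba^\top\in\J$. If $b\perp a$, then $P^2=bb^\top+|b|^2aa^\top$. Hence $\Sym(W)\subseteq\J$. Moreover, for such $b$ and any $M'\in\J$,
\[
M'b=(M'P+PM')a-PM'a\in W .
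\]
So $W$ is invariant, and $\J=\Sym(W)\oplus\J'$ with $\J'$ acting on $W^\perp$. By total symmetry, no $T(x)$ has components mixing $W$ and $W^\perp$. Thus $\J'$ is spanned by the slices of the restrictions of the $T(x)$ to $W^\perp$. Repeating the argument there gives (\ref{split}).\\

c) \emph{Each block has dimension one.} Fix a block $W$, and denote projection on it by a subscript. Since $A$ and $DK$ are block diagonal, $F_W$ and $K_W$ depend locally only on $x_W$. For $x\in\Omega$ and small $y\in\Omega$, put $t=y_W$ and $\delta A=A(x+\frac y2)-A(x-\frac y2)$, and define $\delta F$ likewise. Equation (\ref{d1}) for the triple $(x-\frac y2,\,y,\,-x-\frac y2)$ gives, for $v\in W$,
\begin{equation}\label{small}
F_W(y)\cdot(\delta A)v=\delta F_W\cdot(\delta A)v-v\cdot\big[K(x+\tfrac y2)+K(x-\tfrac y2)\big].
\end{equation}
The right side is a smooth even function of $t$. The vector $(\delta A)v$ is a smooth odd function of $t$, equal to $(T(x)v)t+O(|t|^3)$. Finitely many of these $T(x)v$ form a basis of $\Sym(W)$. Taking linear combinations, we obtain for every $M\in\Sym(W)$
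\[
F_W(y)\cdot X_M(t)=h_M(t),\qquad X_M(t)=Mt+O(|t|^3),
\]
for all $y\in\Omega$ in a fixed ball about $0$. Here $X_M$ is odd, $h_M$ is even, and both are smooth in $t$ and linear in $M$.

The map $M\mapsto Mt/|t|$ is onto $W$, uniformly in $t\neq0$. The system therefore determines $F_W(y)=\varphi(t)$, where $\varphi$ is smooth for small $t\ne0$ and is $O(1/|t|)$. Consequently
\begin{equation}\label{lead}
\varphi(t)\cdot Mt=h_M(0)+O(|t|^2).
\end{equation}

Suppose that $h_M(0)=0$ for every $M$. Then $\varphi=O(|t|)$, and letting $y\to0$ in (\ref{small}) gives $K_W=0$ on $\Omega$. By (\ref{d1}), $S_W\cdot S_W$ is locally constant. For fixed $x$, the vector $S_W=\varphi(t)-\delta F_W$ is smooth for small $t\neq0$ and tends to $0$ with $t$, so it vanishes. Then $A(x)t=\lim_{\tau\to0}\varphi(\tau t)/\tau$ is independent of $x$. This makes $T$ vanish on $W$, a contradiction.

If $\dim W\ge2$, take $M=bb^\top$ and $t\perp b$ in (\ref{lead}). We get $h_M(0)=0$ for these $M$, which span $\Sym(W)$, and this has just been excluded. Hence $\dim W=1$. Moreover $t\varphi(t)$ is smooth and even, and
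\[
\varphi(t)=\lambda/t+\beta t+O(t^3),\qquad\lambda\neq0 .
\]

d) \emph{Each block carries a zeta function.} Write $f$ and $k$ for $F_W$ and $K_W$, regarded locally as functions of one variable. The terms of order $t^0$ and $t^2$ in (\ref{small}) are
\begin{equation}\label{orders}
\lambda f''=-2k,\qquad \tfrac{\lambda}{24}f''''+(\beta-f')f''=-\tfrac14k''.
\end{equation}
Thus $p=(\beta-f')/\lambda$ obeys
\begin{equation}\label{ode}
p'''=12\,pp'.
\end{equation}
Near the origin $f=\varphi$ and $p=t^{-2}+O(t^2)$. Two integrations give $p'^2=4p^3-g_2p-g_3$, so $p=\wp(t;g_2,g_3)$. Therefore
\begin{equation}\label{zeta}
F_W(x)=\lambda\zeta(x_W)+\beta x_W
\end{equation}
on $\Omega\cap B_R$, for some ball $B_R$ of radius $R$ about $0$.

As $\Omega$ may be disconnected, we extend (\ref{zeta}) by doubling $R$. By (\ref{d1}) and (\ref{orders}),
\[
\big(f'(x)-f'(z)\big)\big(f(x)+f(y)+f(z)\big)=-\tfrac\lambda2\big(f''(x)-f''(z)\big).
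\]
By (\ref{FS}), the right side of (\ref{zeta}) satisfies the same identity. Let $y\in\Omega\cap B_{2R}$, with $y_W$ neither zero nor a period of $\wp$. We can complete $y$ to a triple with $x,z\in\Omega\cap B_R$ and $\wp(x_W)\neq\wp(z_W)$. The identity then determines $f(y)$, so (\ref{zeta}) holds at $y$. By continuity it holds on $\Omega\cap B_{2R}$, and by iteration on $\Omega$.\\

e) \emph{The remainder consists of steps.} Let $F_0$ and $S_0$ be the components of $F$ and $S$ orthogonal to all the blocks. Then $F_0$ is odd and locally constant. By (\ref{FS}) it satisfies (\ref{suth}) with a smooth even $G_0$. For $x\in\Omega$ and small $y\in\Omega$ this reads
\[
|F_0(y)|^2-G_0(y)=G_0(x)+G_0(x+y).
\]
Letting $y\to0$ shows that $G_0$ is constant. Hence $|S_0|$ is constant.

It suffices to find, when $F_0\neq0$, a vector $b$ such that $b\cdot F_0$ is a nonzero multiple of some $\sgn\ell(x)$ or $\st(\ell(x))$. Indeed $(b\cdot S_0)^2$ is then constant, and we can repeat the argument with the component of $F_0$ orthogonal to $b$.

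For $q\in\R^d$, consider the span of the differences of values of $F_0$ in a ball about $q$. It stabilizes, as the ball shrinks, to a subspace $E(q)$. We have $E(q')\subseteq E(q)$ for $q'$ near $q$. The set $Z=\{q:E(q)\ne0\}$ is closed, and $F_0$ extends to a locally constant function off $Z$. As $F_0$ is odd and nonzero, $Z$ is not empty.

For a vector $b$, let $\Lambda_b$ be the set of $q$ such that $b\cdot(F_0(y+q)-F_0(y))$ is independent of $y$ wherever it is defined. Since $F_0$ is locally constant on a dense open set, $\Lambda_b$ is a closed subgroup of $\R^d$. The increment is additive in $q$ and vanishes for small $q\in\Lambda_b$. So $b\cdot F_0$ is invariant under the identity component of $\Lambda_b$. We claim that
\begin{equation}\label{period}
b\in E(q)\ \Longrightarrow\ q\in\Lambda_b .
\end{equation}
Take $y_1,y_2\in\Omega\cap(\Omega-q)$ and put $c_i=F_0(y_i)-F_0(y_i+q)$. For $x\in\Omega$ near $q$, constancy of $|S_0|$ gives $|F_0(x)+c_1|=|F_0(x)+c_2|$. So $F_0(x)\cdot(c_1-c_2)$ is independent of $x$. This says that $c_1-c_2\perp E(q)$, which proves (\ref{period}).

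Given a nonempty $Y\subseteq Z$, choose $q\in Y$ with $\dim E(q)$ minimal, and $0\ne b\in E(q)$. Then $E=E(q)$ on $Y\cap B$ for a ball $B$ about $q$. Hence
\begin{equation}\label{wall}
Y\cap B\subseteq\Lambda_b,\qquad b\cdot F_0\ \text{ is not constant on }B .
\end{equation}

First take $Y=Z$. The group $\Lambda_b$ is not $\R^d$, since $b\cdot F_0$ is not constant. Its codimension is less than two, for otherwise $B\setminus\Lambda_b$ would be connected, dense in $B$ and disjoint from $Z$. So its identity component is a hyperplane $\ker\ell$. Let $U$ be the space of all vectors $b'$ for which $b'\cdot F_0$ depends only on $\ell(x)$. Write the projection of $F_0$ on $U$ as $\Phi(\ell(x))$. The function $\Phi$ is odd and not constant. If it is constant on the positive half-line, it is a vector times $\sgn$, and we are done.

Otherwise there is a $\tau>0$ near which $\Phi$ is not constant. Apply (\ref{wall}) to $Y=\{\ell=\tau\}\subseteq Z$, obtaining a new $b$. The group $\Lambda_b$ contains an open piece of $Y$, hence it contains $\ker\ell$ and $Y$. So $b\in U$, the function $b\cdot\Phi$ is not constant, and $b\cdot(\Phi(s+\tau)-\Phi(s))$ is independent of $s$. Now $\Phi$ is constant on some interval, say of length $\eta$. If $\tau<\eta$, the increment would vanish and $b\cdot\Phi$ would be constant. Thus every such $\tau$ is at least $\eta$, and there is a least one. For it, $b\cdot\Phi$ is constant on $(0,\tau)$, is odd, and has a constant increment under $s\to s+\tau$. It is therefore a nonzero multiple of $\st(s/\tau)$. This proves Theorem 1.\\

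f) \emph{Consequences.} Each $\varphi_j$ in (\ref{main}) is singular on a whole hyperplane through the origin, and every path from $x$ to $-x$ meets that hyperplane. Hence:

\medskip\noindent
{\bf Corollary.} {\it If a real $F$ satisfies (\ref{suth}) and some $x$ can be joined to $-x$ inside $\Omega$, then $F=Cx$ and $V=N|Cx|^2+2\,{\rm tr}\,C$.}

\medskip
This contains the isotropic result of ref.\ 6 and extends it to every $d\ge2$. It also excludes all non-Gaussian anisotropic pair functions which are singular only at points.

Suppose next that the complement of $\Omega$ has measure zero and that $\psi\in H^1_{\rm loc}$, so that the kinetic energy is locally finite. Merge the step terms of (\ref{main}) which have the same jump set. Then \emph{each step term either has $\ell_j$ proportional to $e_j\cdot x$, or jumps only on poles of a zeta term.}

To see this, note that in each cell cut out by the singular hyperplanes, $|\psi|$ is the exponential of a primitive of $F$. Across a hyperplane which is not a pole its two traces agree, so the jump of $F$ is parallel to the normal $\nu$. If $\nu$ is the direction of a zeta term, all step vectors $e_j$ are orthogonal to $\nu$, and no such jump can occur. Otherwise, consider the step terms with normal $\nu$, counting the period of $\sgn$ as infinite. The one of shortest period jumps alone on some hyperplane, so its $e_j$ is parallel to $\nu$. Any other would give a jump with a component orthogonal to $\nu$, which is impossible.

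The second alternative does occur. For $\lambda>\frac12$, the even continuous function
\[
\psi(x_1,x_2)=|x_1|^{\lambda}\exp\big(c\,x_2\sgn x_1-\omega|x|^2\big)
\]
satisfies (\ref{suth}). It describes particles whose transverse displacement depends on their order along the first axis.\\

4- Quantum Hall states are complex, so we now take $d=2$ and allow complex $F$. We assume that $\Omega$ is connected, as it is when the singularities are isolated. Put $w=x_1+ix_2$, $\partial=\partial/\partial w$ and $u=\log\psi$. Then
\begin{equation}\label{null}
S\cdot S=4\Big(\sum\partial u\Big)\Big(\sum\bar\partial u\Big),
\end{equation}
with sums over the triple, and (\ref{suth}) is eq.\ (15) of ref.\ 6.

\medskip\noindent
{\bf Theorem 2.} {\it For $d=2$ and $\Omega$ connected, (\ref{suth}) holds if and only if $u$ is one of the following, up to a constant, a complex quadratic form and the reflection $w\leftrightarrow\bar w$:

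\smallskip
(i) a holomorphic function of $w$ with odd derivative;

\smallskip
(ii) $\lambda_1\log\sigma(e_1\cdot x;g_2,g_3)+\lambda_2\log\sigma(e_2\cdot x;g_2',g_3')$, where $e_1,e_2\in\C^2$ are not real and $e_i\cdot e_j=\delta_{ij}$;

\smallskip
(iii) $\displaystyle\mu\log\sigma(w)+\lambda\Big[\bar w\,\zeta(w)+\Big(\gamma_2\frac{\partial}{\partial g_2}+\gamma_3\frac{\partial}{\partial g_3}\Big)\log\sigma(w)\Big]$, with $\lambda\neq0$.

\smallskip\noindent
All constants are complex.}\\

a) \emph{These are solutions.} In case (i), (\ref{null}) vanishes. Case (ii) follows from (\ref{FS}). For (iii) we use the dual numbers $\C[\varepsilon]$, $\varepsilon^2=0$, and write $[\,\cdot\,]_\varepsilon$ for the coefficient of $\varepsilon$. Put
\begin{equation}\label{dual}
t=w+\varepsilon\bar w,\qquad f=\bar\partial u+\varepsilon\,\partial u,\qquad s=f(x)+f(y)+f(z).
\end{equation}
Then $du=[f\,dt]_\varepsilon$ and $S\cdot S=2[s^2]_\varepsilon$. Case (iii) is exactly
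\begin{equation}\label{dualzeta}
f=(\lambda+\varepsilon\mu)\,\zeta(t;\,g_2+\varepsilon\gamma_2,\,g_3+\varepsilon\gamma_3).
\end{equation}
Identity (\ref{FS}) is meromorphic in its arguments and invariants, so it holds over $\C[\varepsilon]$. This gives (\ref{suth}).\\

b) \emph{The possible algebras.} Step 3a) used reality only to get $\J_1=\J$. For complex spans this equality now follows by integrating $T$ along paths in $\Omega$. So, after the same normalization, $\J$ is a Jordan algebra of complex symmetric $2\times2$ matrices containing $A$ and $DK$.

If $\J$ has no invertible element, then $\dim\J\le1$, because the determinant is a nondegenerate quadratic form in three variables. Otherwise $I\in\J$, by the Cayley--Hamilton theorem. Total symmetry of $T$ excludes $\J=\C I$. A nonzero traceless symmetric matrix either has an orthonormal eigenbasis $e_1,e_2$, or is, up to reflection, a multiple of $\nu\nu^\top$ with $\nu=(1,i)$. This leaves four cases:
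\begin{center}
\begin{tabular}{ll}
(A) $\J\subseteq\C\nu\nu^\top$; & (B) $\J=\C e_1e_1^\top$ or $\C e_1e_1^\top\oplus\C e_2e_2^\top$;\\[2pt]
(C) $\J=\C I\oplus\C\nu\nu^\top$; & (D) $\J$ consists of all symmetric matrices.
\end{tabular}
\end{center}

In case (A), $A\nu=0$. So $\bar\partial u$ is constant, and zero by oddness. This is (i).

In case (D), the argument of 3c) with $t=y$ gives $F(y)=O(|y|)$ and $K=0$. So $G$ is constant, and letting $y\to0$ in (\ref{suth}) gives $G=0$. Near each triple of a dense set, one factor of (\ref{null}) therefore vanishes identically. Differentiating that factor in $x$ and in $y$ shows that $\partial u$ or $\bar\partial u$ is affine near $z$. Hence ${\rm tr}\,A=4\partial\bar\partial u$ has zero gradient on a dense set, and so on $\Omega$. Every $T(x)v$ is then traceless, contradicting $I\in\J$.

In case (B) we treat each block separately, with $t=e\cdot x$, $f=e\cdot F$ and $k=e\cdot K$. If $e$ is real, steps 3c) and 3d) apply with complex constants. They give a pole on the whole line $e\cdot x=0$, which disconnects $\Omega$. So $e$ is not real. Since $e\cdot e=1$, it is not a complex multiple of a real vector either. Thus $t$ is a complex coordinate on the plane, and $f$ and $k$ are holomorphic in $t$.

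In case (C), $\bar\partial^2u=\bar\partial^2G=0$. Use (\ref{dual}) and put $k=\frac14(\bar\partial G+\varepsilon\,\partial G)$. Then
\[
f=f_0(w)+\varepsilon\big(\bar wf_0'(w)+f_1(w)\big)
\]
with $f_0,f_1$ holomorphic. So $f$ is locally a convergent power series in $t$ with coefficients in $\C[\varepsilon]$, and the same holds for $k$.\\

c) \emph{Integration of cases (B) and (C).} In both cases, with $s=f(x)+f(y)+f(z)$, the first derivative of (\ref{suth}) is
\begin{equation}\label{alg}
\big(f'(x)-f'(z)\big)\,s=k(x)-k(z),
\end{equation}
an identity in $\C$ or in $\C[\varepsilon]$. Let the subscript $0$ denote reduction modulo $\varepsilon$. Since the $T(x)v$ span $\J$, the holomorphic function $f_0$ is not affine; in case (C) this follows from $I\in\J$ and ${\rm tr}\,A=4f_0'$.

Choose $x$ with $f''(x)$ invertible, and solve (\ref{alg}) for $f(y)$ at the triple $(x-\frac y2,\,y,\,-x-\frac y2)$. We obtain a convergent odd series $f=\kappa/t+\beta t+\cdots$ near the origin. Expanding at a general $x$ gives (\ref{orders}), with $\kappa$ in place of $\lambda$. If $\kappa_0$ were zero, then $k_0=0$. Equation (\ref{alg}) would force $s_0=0$, making $f_0$ affine. So $\kappa$ is invertible, and
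\[
p=(\beta-f')/\kappa=t^{-2}+\sum_{n\ge1}c_nt^{2n}
\]
satisfies (\ref{ode}). For $n\geq3$ that equation reads
\[
\big(2n(2n-1)-12\big)c_n=6\sum_{i+j=n-1}c_ic_j ,
\]
which is the recursion for $\wp(t;20c_1,28c_2)$. Hence $f=\kappa\zeta(t)+\beta t$ near the origin. As $f$ is real analytic and $\Omega$ is connected, this holds on all of $\Omega$. The term $\beta t$ contributes a quadratic form to $u$. Case (B) thus gives (ii); when there is only one block, $e_2\cdot F$ is constant and odd, so $\lambda_2=0$. Case (C) gives (\ref{dualzeta}). This proves Theorem 2.\\

d) \emph{Consequences.} Family (i) contains the pair functions of Laughlin$^{2)}$ and of Haldane and Rezayi$^{16)}$, as noted in ref.\ 6. Family (ii) is a complex rotation of the product model of refs.\ 5 and 6. Family (iii) appears to be new. Its simplest member, with the potential (\ref{pot}), is
\[
\psi=w^{\mu}e^{\lambda\bar w/w},\qquad V=\frac{8\lambda(\mu-1)}{w^2}-\frac{8\lambda^2\,\bar w}{w^3}.
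\]
As this example shows, the potentials allowed by Theorem 2 need not be real.

Finally, let $\psi$ have definite angular momentum. The part of $F$ of degree $-1$ at the origin is then rotation covariant in cases (ii) and (iii), so its components are combinations of $1/w$ and $1/\bar w$, with $\bar\partial u$ proportional to $1/\bar w$. This excludes a term $\lambda_j/(e_j\cdot x)$ in (ii), and the term $\lambda/w$ of $\bar\partial u$ in (iii). In case (i), covariance leaves only $u=m\log w+c\,w\bar w$. Thus the only solutions are
\[
\psi=w^me^{c|w|^2}
\]
and its mirror image. This is the Laughlin pair function, which ref.\ 5 gave as the one known example with fractional statistics.\\

5- To summarize, a real Jastrow state with pair forces is made of a Gaussian and of one-dimensional solutions, in any dimension. Forces other than harmonic ones require singularities on entire hyperplanes. Complex planar states can avoid such walls, but only through the three families of Theorem 2. Every solution is holomorphic, antiholomorphic or built from functions of genus at most one, so the two-variable theta solution proposed in ref.\ 5 does not exist in either class.

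We have not treated pair functions with a hard core of positive radius, complex pair functions for $d\ge3$, or complex planar ones with disconnected regular set. Normalizability and boundary conditions at the singularities are further requirements, which can only select among the solutions listed here.

\bigskip\noindent{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{\theenumi)}
\itemsep0pt
\item R. Jastrow, Phys. Rev. {\bf 98}, 1479 (1955).
\item R.B. Laughlin, Phys. Rev. Lett. {\bf 50}, 1395 (1983).
\item F. Calogero and C. Marchioro, J. Math. Phys. {\bf 14}, 182 (1973).
\item M. Beau and A. del Campo, SciPost Phys. Core {\bf 4}, 030 (2021). For products over graphs, see N. Sasmal and A. del Campo, arXiv:2602.22315.
\item A. Azhari and T.T. Truong, arXiv:hep-th/9507091.
\item A. Azhari and T.T. Truong, arXiv:cond-mat/9607128.
\item M.V.N. Murthy, R.K. Bhaduri and D. Sen, arXiv:cond-mat/9603155; P.K. Ghosh, arXiv:cond-mat/9610024.
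\item B. Sutherland, Phys. Rev. Lett. {\bf 34}, 1083 (1975).
\item F. Calogero, Lett. Nuovo Cimento {\bf 13}, 507 (1975).
\item V.M. Buchstaber and A.M. Perelomov, Amer. Math. Soc. Transl. (2) {\bf 175}, 15 (1996).
\item H.W. Braden and J.G.B. Byatt-Smith, arXiv:math/9804082.
\item T. Koprucki and H.-J. Wagner, J. Stat. Phys. {\bf 100}, 779 (2000).
\item E.T. Whittaker and G.N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), ch. XX.
\item J.B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).
\item N. Ejiri, Proc. Amer. Math. Soc. {\bf 84}, 243 (1982).
\item F.D.M. Haldane and E.H. Rezayi, Phys. Rev. B {\bf 31}, 2529 (1985).
\end{enumerate}

\end{document}
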